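\documentclass[aps,prd,amsmath,amssymb]{revtex4}
\begin{document}

\title{Gauge-invariant rescattering in the weak radiative decays $D^0\to V\gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decays $D^0\to V\gamma$ with $V=\bar K^{*0},\phi,\rho^0,\omega$ are calculated with vector meson dominance (VMD) and gauge-invariant rescattering of all the charged vector meson pairs. The loops are obtained in closed form, without form factors, and their absorptive parts are fixed by the measured $D^0\to VV$ partial waves. We show that the parity-violating $\omega\gamma$ and $\phi\gamma$ amplitudes obey a relation which survives arbitrary SU(3) breaking in the weak vertices. With one constant fixed by $D^0\to\phi\gamma$, the branching ratios of $\bar K^{*0}\gamma$, $\rho^0\gamma$ and $\omega\gamma$ are $30\pm6$, $2.19\pm0.35$ and $1.65\pm0.12$ in units of $10^{-5}$, where the errors are those of the inputs. All three lie within $1.4\sigma$ of the data. This includes the recent BESIII result $BR(D^0\to\omega\gamma)=(2.12\pm0.47)\times10^{-5}$, which exceeds the earlier model calculations. The model also predicts that $\phi\gamma$ and $\omega\gamma$ are mostly $CP$ even while $\rho^0\gamma$ is mostly $CP$ odd.
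\end{abstract}

\maketitle

\section{Introduction}

Radiative decays of charmed mesons test our understanding of QCD at a scale where neither the heavy quark expansion nor the chiral expansion is reliable. Unlike $b\to s\gamma$ in $B$ decays, the short-distance transition $c\to u\gamma$ hardly affects the rates. The Cabibbo-favored decay $D^0\to\bar K^{*0}\gamma$ and the singly Cabibbo-suppressed decays $D^0\to\phi\gamma,\ \rho^0\gamma,\ \omega\gamma$ are therefore governed by hadronic dynamics.

On the experimental side, all four channels have now been observed. BaBar~\cite{BaBar}, Belle~\cite{Belle} and BESIII~\cite{BESKphi} measured $\bar K^{*0}\gamma$ and $\phi\gamma$, and Belle measured $\rho^0\gamma$. Recently BESIII reported~\cite{BESomega}
\begin{equation}
BR(D^0\to\omega\gamma)=(2.12\pm0.40\pm0.25)\times10^{-5}.
\label{eq:data}
\end{equation}
BESIII has also separated the partial waves of $D^0\to K^{*-}\rho^+$, $\rho^+\rho^-$ and $K^{*+}K^{*-}$~\cite{BESKrho,BESrhorho,BESKK}.

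The theoretical calculations known to us fall below Eq.~(\ref{eq:data}). In Refs.~\cite{Burdman,Fajfer,Biswas} pole terms and VMD gave at most $0.9\times10^{-5}$. In Ref.~\cite{Shen} light-front form factors gave about $0.75\times10^{-5}$. In Ref.~\cite{deBoer} a scan over parameters and strong phases reached $1.12\times10^{-5}$. Ref.~\cite{Dias} used measured $D^0\to VV$ rates as the input of VMD, for $\bar K^{*0}\gamma$ only. It is known that the $\omega\gamma$ and $\rho^0\gamma$ rates coincide in the U-spin limit~\cite{FPSW,deBoerPol}, and Eq.~(\ref{eq:data}) agrees with this. However, the same limit equates the $\phi\gamma$ and $\bar K^{*0}\gamma$ rates once phase space and CKM factors are removed, and these differ by a factor of 1.7. A calculation is needed to tell which symmetry relations survive.

The work closest to ours is that of Cao and Zhao~\cite{CZ}, who proposed that vector meson rescattering supplies the missing strength. With one cut-off parameter they described the three rates then known and predicted $BR(D^0\to\omega\gamma)=(0.58^{+0.14}_{-0.13})\times10^{-5}$. This is $3.1\sigma$ below Eq.~(\ref{eq:data}). Their parity-violating amplitude is not gauge invariant, the $\rho^+\rho^-$ loop is absent, and the leading loop rates change by factors of 3 to 5 over the range of the cut-off.

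In this work we keep their mechanism and remove these limitations. We derive the absorptive parts for arbitrary $D^0\to VV$ helicity amplitudes, evaluate the dispersive part in closed form, and establish a relation between $\omega\gamma$ and $\phi\gamma$. With one fitted parameter, as in Ref.~\cite{CZ}, all four rates are then described. Our calculation postdates Eq.~(\ref{eq:data}) but does not use it as an input. As regards the method, gauge-invariant vector meson loops have been used for other radiative decays~\cite{Nagahiro}. Our $S$-wave loop is the hadronic counterpart of the $W$ loop in $H\to Z\gamma$~\cite{Bergstrom,Djouadi}, whose extension to unequal masses is also known~\cite{Degrande,Hue}.

The formalism is set out in Sec.~II. Section~III contains the numerical results and their limitations, and Sec.~IV a summary. The loop integrals are derived in the Appendices.

\section{Formalism}

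The amplitude of $D^0(P)\to V(q,\eta)\,\gamma(k,\varepsilon)$ has a parity-violating (PV) and a parity-conserving (PC) part,
\begin{equation}
\mathcal M=\mathcal A^{\rm PV}\big[(P\cdot\eta^*)(P\cdot\varepsilon^*)-(k\cdot P)\,\eta^*\cdot\varepsilon^*\big]
+i\mathcal A^{\rm PC}\epsilon_{\alpha\beta\mu\nu}q^\alpha P^\beta\eta^{*\mu}\varepsilon^{*\nu}.
\end{equation}
With $M=m_{D^0}$, $s=M^2$ and $v=m_V^2$, the width is
\begin{equation}
\Gamma=\frac{E_\gamma^3}{4\pi}\big(|\mathcal A^{\rm PV}|^2+|\mathcal A^{\rm PC}|^2\big),\qquad E_\gamma=\frac{s-v}{2M}.
\label{eq:width}
\end{equation}
The CKM factors are $\lambda_0=V_{cs}^*V_{ud}=0.9485$ and $\lambda=V_{cs}^*V_{us}\simeq-V_{cd}^*V_{ud}=0.219$.

We use the same vertices as Ref.~\cite{CZ}. Apart from its CKM factor, the weak vertex for $D^0\to V_1(p_1,\epsilon_1)V_2(p_2,\epsilon_2)$ is
\begin{equation}
g_S\,\epsilon_1^*\cdot\epsilon_2^*+ig_P\,\epsilon_{\alpha\beta\mu\nu}p_1^\alpha p_2^\beta\epsilon_1^{*\mu}\epsilon_2^{*\nu}.
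\label{eq:weak}
\end{equation}
The couplings are assumed to be real, with the relative signs of the U-spin limit. Their magnitudes may break SU(3) arbitrarily. The strong vertex is
\begin{equation}
\mathcal L_{VVV}=ig\,{\rm Tr}\big[(\partial_\mu V_\nu-\partial_\nu V_\mu)V^\mu V^\nu\big],
\label{eq:VVV}
\end{equation}
where $V$ is the ideally mixed nonet, with diagonal entries $(\omega+\rho^0)/\sqrt2$, $(\omega-\rho^0)/\sqrt2$ and $\phi$. This is the cubic term of a Yang--Mills Lagrangian~\cite{Bando}. We write $g_V$ for the value of $g$ when the outgoing meson is $V$. Meson widths are neglected. So are the pole terms, which were found in Ref.~\cite{CZ} to cancel largely among themselves.

\subsection{Tree-level amplitudes in the VMD model}

In VMD a neutral field $V'$ has the mass term $\frac12m_{V'}^2(V'_\mu-eA_\mu/f_{V'})^2$ and shifts together with the photon field under gauge transformations~\cite{KLZ,Bando}. For a real photon the field equation gives $V'_\mu=eA_\mu/f_{V'}$. The $g_S$ vertex has no derivatives, so it is gauge invariant only if it contains the combination $V'_\mu-eA_\mu/f_{V'}$. It then gives no tree amplitude. (Gauge invariance in VMD for weak decays was discussed in Ref.~\cite{GP}.) The $g_P$ vertex contains only field strengths and does contribute.

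Internal $W$ emission produces the neutral pairs
\begin{equation}
\lambda_0C_{sd}\,(s\bar d)(u\bar u)+\lambda C_{ss}\,(s\bar s)(u\bar u)-\lambda C_{dd}\,(d\bar d)(u\bar u),
\end{equation}
where the $C$'s are the corresponding values of $g_P$. We have $(d\bar d)(u\bar u)=(\omega\omega-\rho^0\rho^0)/2$, and either of two identical mesons can convert into the photon. The PC tree amplitudes are thus
\begin{align}
T_{\bar K^{*0}}&=\frac{\lambda_0C_{sd}}{\sqrt2}\Big(\frac e{f_\rho}+\frac e{f_\omega}\Big),&
T_{\phi}&=\frac{\lambda C_{ss}}{\sqrt2}\Big(\frac e{f_\rho}+\frac e{f_\omega}\Big),\nonumber\\
T_{\rho}&=\lambda\Big(C_{dd}\frac e{f_\rho}+\frac{C_{ss}}{\sqrt2}\frac e{f_\phi}\Big),&
T_{\omega}&=\lambda\Big(-C_{dd}\frac e{f_\omega}+\frac{C_{ss}}{\sqrt2}\frac e{f_\phi}\Big).
\label{eq:tree}
\end{align}
For equal $C$'s and $f_\rho^{-1}:f_\omega^{-1}:f_\phi^{-1}=3:1:-\sqrt2$ they satisfy the U-spin relations
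\begin{equation}
\frac{\lambda}{\lambda_0}\mathcal A_{\bar K^{*0}}=\mathcal A_\phi=\sqrt2\,\mathcal A_\rho=-\sqrt2\,\mathcal A_\omega .
\label{eq:Uspin}
\end{equation}

Equation~(\ref{eq:tree}) differs from Ref.~\cite{CZ} in two respects. There the $C_{dd}$ terms carry a factor $1/2$, which is incompatible with Eq.~(\ref{eq:Uspin}). The small $\omega\gamma$ rate was also attributed there to a cancellation between the two terms of $T_\omega$. Such a cancellation requires $V_{cd}^*V_{ud}$ and $V_{cs}^*V_{us}$ to have the same sign. With the physical signs, and $f_\phi<0$, the two terms add.

\subsection{Loop amplitudes}

Only charged pairs can radiate through Eq.~(\ref{eq:VVV}). The pairs $K^{*-}\rho^+$, $K^{*+}K^{*-}$ and $\rho^+\rho^-$ are produced with CKM factors $\lambda_0$, $\lambda$ and $-\lambda$. The $K^{*+}$ couples to the neutral mesons through $V_{uu}-V_{ss}=(\rho^0+\omega)/\sqrt2-\phi$, and the $\rho^+$ through $V_{uu}-V_{dd}=\sqrt2\rho^0$. For either parity the loop amplitudes are therefore
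\begin{equation}
\mathcal A^{\rm loop}_{\bar K^{*0}}=\lambda_0\,\mathcal I_{K^*\rho},\qquad
\mathcal A^{\rm loop}_{\phi}=\lambda\,\mathcal I_{K^*K^*},\qquad
\mathcal A^{\rm loop}_{\omega}=-\frac{\lambda}{\sqrt2}\,\mathcal I_{K^*K^*},\qquad
\mathcal A^{\rm loop}_{\rho}=\frac{\lambda}{\sqrt2}\big(2\mathcal I_{\rho\rho}-\mathcal I_{K^*K^*}\big),
\label{eq:flavor}
\end{equation}
where each $\mathcal I$ is evaluated with the mass and coupling of the outgoing meson. Without the $\rho^+\rho^-$ loop, $\mathcal A_\rho^{\rm loop}$ would have the wrong sign in Eq.~(\ref{eq:Uspin}).

Let the pair have masses $m_i$, energies $E_i$ and momentum $p$ in the $D^0$ rest frame, and define
\begin{gather}
\Sigma=m_1^2+m_2^2,\qquad \nu=\frac{s-\Sigma}{2},\qquad y_i=\ln\frac{E_i+p}{m_i},\nonumber\\
Y=y_1+y_2,\qquad U=m_1^2y_1+m_2^2y_2,\qquad Z=\frac{Mp-U}{p^2}.
\end{gather}
For helicity amplitudes $h_0$ and $h_\pm=h_\parallel\pm h_\perp$ of $D^0\to V_1V_2$, the absorptive parts are
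\begin{equation}
{\rm Abs}\,\mathcal I^{\rm PV}=\frac{eg_V}{4\pi sE_\gamma}\big(h_\parallel K_\parallel+h_0K_0\big),\qquad
{\rm Abs}\,\mathcal I^{\rm PC}=\frac{eg_V}{4\pi sE_\gamma}\,h_\perp K_\perp,
\label{eq:abs}
\end{equation}
with
\begin{align}
K_\parallel&=MY-2p+Z\Big(\frac{p^2}{E_\gamma}-\frac{v}{2M}\Big),\nonumber\\
m_1m_2K_0&=\frac p2(\Sigma-v)+Z\Big(\frac{\nu v}{2M}-\frac{p^2(\Sigma+v)}{4E_\gamma}\Big),\nonumber\\
K_\perp&=\frac1{2p}\big[y_1(s-3m_1^2-m_2^2)+y_2(s-3m_2^2-m_1^2)\big].
\label{eq:K}
\end{align}
These formulas are derived in Appendix~\ref{app:cut}. They include photon emission from both charged lines and the contact term required by gauge invariance. One overall sign for each parity is dropped, since it does not enter the rates below.

The vertex (\ref{eq:weak}) has $h_\parallel=g_S$, $h_0=g_S\,\nu/(m_1m_2)$ and $h_\perp=g_PMp$. We write the full loops as
\begin{equation}
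\mathcal I^{\rm PV}=\frac{eg_Vg_S}{16\pi^2}\,(L-c),\qquad
\mathcal I^{\rm PC}=i\,\frac{eg_Vg_P}{16\pi^2}\,N,\qquad N=\frac{8\pi pK_\perp}{s-v}.
\label{eq:loops}
\end{equation}
Here $L$ is the dispersion integral in $s$ of the absorptive part. It converges without a regulator, and Appendix~\ref{app:disp} shows that
\begin{equation}
L=\frac{4}{s-v}\bigg\{\sum_{i=1}^2\Big(1+\frac{am_i^2}{2}\Big)J_i
+2b\bigg[1+\frac{vB-m_1^2J_1-m_2^2J_2}{s-v}\bigg]\bigg\}-a,
\label{eq:L}
\end{equation}
where
\begin{gather}
a=\frac{\Sigma-v}{m_1^2m_2^2},\qquad b=1+\frac{a(s+\Sigma)}8,\qquad
B=-\int_0^1dt\,\ln\frac{D_1(t,s)}{D_1(t,v)},\qquad
J_i=-\int_0^1\frac{dt}t\ln\frac{D_i(t,s)}{D_i(t,v)},\nonumber\\
D_1(t,s)=D_2(1-t,s)=(1-t)m_1^2+tm_2^2-t(1-t)s-i0 .
\end{gather}
Values are listed in Tab.~\ref{tab:loop}.

Pointlike mesons do not describe the high-energy part of the dispersion integral, even though it converges. We represent the correction by a real constant $c$, taken to be the same in all channels. This is a model assumption, analogous to the common cut-off of Ref.~\cite{CZ}. It is supported by Tab.~\ref{tab:loop}, where all five values of ${\rm Re}\,L$ lie within $2\%$ of their mean. Unlike a form factor, $c$ affects neither gauge invariance nor the absorptive parts. The PC dispersion integral needs a subtraction, and we take the entire real part of $\mathcal A^{\rm PC}$ to be Eq.~(\ref{eq:tree}).

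\begin{table}
\caption{Loop functions for $M=1.86484$, $m_{K^{*+}}=0.89167$, $m_{K^{*0}}=0.89555$, $m_\rho=0.77526$, $m_\omega=0.78266$ and $m_\phi=1.01946$ GeV. In the first row $V_1=K^*$.}
\label{tab:loop}
\begin{tabular}{cc|cccc|cc}
\hline\hline
Pair & $V$ & $p$ [GeV] & ${\rm Re}\,B$ & ${\rm Re}\,J_1$ & ${\rm Re}\,J_2$ & $L$ [GeV$^{-2}$] & $N$\\
\hline
$K^{*-}\rho^+$ & $\bar K^{*0}$ & 0.4172 & 1.347 & 3.644 & 4.021 & $12.094+6.951i$ & 3.171\\
$K^{*+}K^{*-}$ & $\phi$ & 0.2726 & 1.571 & 4.013 & 4.013 & $12.031+4.069i$ & 0.923\\
$K^{*+}K^{*-}$ & $\omega$ & 0.2726 & 1.684 & 4.341 & 4.341 & $12.226+3.813i$ & 0.786\\
$K^{*+}K^{*-}$ & $\rho^0$ & 0.2726 & 1.687 & 4.349 & 4.349 & $12.230+3.807i$ & 0.782\\
$\rho^+\rho^-$ & $\rho^0$ & 0.5181 & 1.118 & 3.602 & 3.602 & $11.871+9.395i$ & 5.876\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Relation between $\omega\gamma$ and $\phi\gamma$}

Within the model, for all values of the weak couplings and every real $c$,
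\begin{equation}
\frac{BR^{\rm PV}(\omega\gamma)}{BR^{\rm PV}(\phi\gamma)}
=\frac12\Big(\frac{s-m_\omega^2}{s-m_\phi^2}\Big)^3\frac{g_\omega^2}{g_\phi^2}\,|r|^2
=0.811\,\frac{g_\omega^2}{g_\phi^2}\,|r|^2,\qquad 0.86\le|r|^2\le1.02 .
\label{eq:relation}
\end{equation}

To prove this, note that neither channel has a PV tree amplitude and that, by Eq.~(\ref{eq:flavor}), only $K^{*+}K^{*-}$ feeds them. Its weak coupling cancels in the ratio. This leaves
\begin{equation}
r=\frac{L_\omega-c}{L_\phi-c}=1+\frac{\Delta}{L_\phi-c},\qquad
\Delta=L_\omega-L_\phi=(0.196-0.257i)\ {\rm GeV}^{-2}.
\end{equation}
As $c$ runs over the real axis, $1/(L_\phi-c)$ moves on the circle with center $-i/(2\,{\rm Im}L_\phi)$ and radius $1/(2\,{\rm Im}L_\phi)$. Hence $r$ lies on a circle whose center has modulus $|1-i\Delta/(2\,{\rm Im}L_\phi)|=0.969$ and whose radius is $|\Delta|/(2\,{\rm Im}L_\phi)=0.040$. It follows that $0.929\le|r|\le1.009$, which gives Eq.~(\ref{eq:relation}).

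The other equalities in Eq.~(\ref{eq:Uspin}) compare different intermediate states and have no such protection.

\section{Numerical results and discussions}

For the tree amplitudes we take the inputs of Ref.~\cite{CZ}. These are the quark model couplings $(C_{sd},C_{ss},C_{dd})=(1.47,1.63,1.31)\times10^{-6}$ GeV$^{-1}$, to which we assign a common error of $21\%$, and $(e/f_\rho,e/f_\omega,e/f_\phi)=(6.07,1.83,-2.26)\times10^{-2}$.

The strong couplings are fixed by requiring that VMD reproduce the charge of each quark current. With $e=0.3028$,
\begin{equation}
g_\rho=\frac{f_\rho}{\sqrt2}=3.53,\qquad g_\omega=\frac{f_\omega}{3\sqrt2}=3.90,\qquad g_\phi=\frac{|f_\phi|}{3}=4.47,\qquad g_{K^*}=4.39 .
\label{eq:gV}
\end{equation}
Each of these equals $m_V/F_V$, with $F_V$ the usual decay constant, and the last uses $F_{K^*}=204$ MeV~\cite{BSZ}. As a variation we also use the common value $g_V=4.2$, which corresponds to the $\rho\to\pi\pi$ width.

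The weak couplings of the charged pairs follow from the partial widths
\begin{equation}
\Gamma_S=\frac{\kappa^2g_S^2\,p}{8\pi s}\Big(2+\frac{\nu^2}{m_1^2m_2^2}\Big),\qquad
\Gamma_P=\frac{\kappa^2g_P^2\,p^3}{4\pi},
\end{equation}
where $\kappa$ is the CKM factor. Small differences between the experimental partial-wave conventions are ignored. The results in Tab.~\ref{tab:input} show that $g_S$ breaks SU(3) by a factor of two. The value $g_S=4.5\times10^{-6}$ GeV used for $K^{*+}K^{*-}$ in Ref.~\cite{CZ} would give more than twice the total rate now measured.

\begin{table}
\caption{Partial-wave branching ratios in units of $10^{-3}$, and the couplings obtained from them. The first row combines the total $2.79\times10^{-3}$ with the fit fractions of Ref.~\cite{BESKK}. The other two rows are the rounded results of Refs.~\cite{BESKrho,BESrhorho} as compiled in Ref.~\cite{CC}. These two rows are quoted from memory and should be checked against the original tables; they do not enter $\phi\gamma$ or $\omega\gamma$.}
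\label{tab:input}
\begin{tabular}{c|ccc|cc}
\hline\hline
Pair & $S$ wave & $P$ wave & $D$ wave & $g_S$ [$10^{-6}$ GeV] & $g_P$ [$10^{-6}$ GeV$^{-1}$]\\
\hline
$K^{*+}K^{*-}$ & $1.86\pm0.27$ & $0.56\pm0.14$ & $0.31\pm0.11$ & 2.42 & 3.41\\
$K^{*-}\rho^+$ & $14\pm4$ & $9\pm2$ & $29\pm8$ & 1.11 & 1.67\\
$\rho^+\rho^-$ & $1.2\pm0.4$ & $1.8\pm0.3$ & $3.3\pm0.5$ & 1.10 & 2.33\\
\hline\hline
\end{tabular}
\end{table}

The only free parameter is $c$. We fix it with $BR(D^0\to\phi\gamma)=(2.77\pm0.18)\times10^{-5}$, the average of Refs.~\cite{PDG,BESKphi}. The PC part is $0.60\times10^{-5}$, and the remainder requires $|L_\phi-c|=8.72$ GeV$^{-2}$. Thus
\begin{equation}
c=4.3\pm1.0\ {\rm GeV}^{-2},
\end{equation}
which reduces the pointlike real part by about one third. The second solution, $c=19.7$ GeV$^{-2}$, changes no branching ratio by more than $7\%$. The amplitudes are given in Tab.~\ref{tab:amp} and the branching ratios in Tab.~\ref{tab:br}. The errors are propagated linearly from Tab.~\ref{tab:input}, the $C$'s and $BR(D^0\to\phi\gamma)$.

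\begin{table}
\caption{Amplitudes in units of $10^{-8}$ GeV$^{-1}$, partial branching ratios in units of $10^{-5}$, and the PV fraction $F_{\rm PV}$, for the couplings of Eq.~(\ref{eq:gV}).}
\label{tab:amp}
\begin{tabular}{c|cc|cc|c}
\hline\hline
Mode & $\mathcal A^{\rm PV}$ & $\mathcal A^{\rm PC}$ & $BR^{\rm PV}$ & $BR^{\rm PC}$ & $F_{\rm PV}$\\
\hline
$\bar K^{*0}\gamma$ & $6.88+6.14i$ & $7.79+4.22i$ & 15.6 & 14.4 & $0.52\pm0.13$\\
$\phi\gamma$ & $3.50+1.85i$ & $1.99+0.59i$ & 2.17 & 0.60 & $0.78\pm0.09$\\
$\rho^0\gamma$ & $-0.26+1.20i$ & $1.17+2.59i$ & 0.35 & 1.84 & $0.16\pm0.07$\\
$\omega\gamma$ & $-2.22-1.07i$ & $-1.10-0.31i$ & 1.36 & 0.29 & $0.82\pm0.07$\\
\hline\hline
\end{tabular}
\end{table}

\begin{table}
\caption{Branching ratios in units of $10^{-5}$. The $\bar K^{*0}\gamma$ datum is the average of Refs.~\cite{BaBar,Belle,BESKphi}, with its error scaled by 2.2. The $\chi^2$ adds the quoted experimental and theoretical errors in quadrature and neglects correlations. Each of the last three rows has one fitted parameter.}
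\label{tab:br}
\begin{tabular}{l|cccc|c}
\hline\hline
 & $\bar K^{*0}\gamma$ & $\phi\gamma$ & $\rho^0\gamma$ & $\omega\gamma$ & $\chi^2$\\
\hline
Experiment & $39.6\pm3.8$ & $2.77\pm0.18$ & $1.82\pm0.32$ & $2.12\pm0.47$ & \\
\hline
Burdman {\it et al.}~\cite{Burdman} & 7--12 & 0.1--3.4 & 0.1--0.5 & $\sim0.2$ & \\
Fajfer {\it et al.}~\cite{Fajfer} & 6--36 & 0.4--1.9 & 0.1--1 & 0.1--0.9 & \\
Biswas {\it et al.}~\cite{Biswas} & 4.6--18 & 0.48--0.64 & 0.51--1.8 & 0.32--0.9 & \\
Shen and Li~\cite{Shen} & $19^{+7}_{-6}$ & $3.2^{+1.3}_{-1.0}$ & $1.1\pm0.4$ & $0.75^{+0.30}_{-0.25}$ & \\
de Boer and Hiller~\cite{deBoer} & 2.6--46 & 0.24--2.8 & 0.041--1.17 & 0.042--1.12 & \\
Cao and Zhao~\cite{CZ} & $35.9^{+2.0}_{-2.2}$ & $2.76^{+0.36}_{-0.35}$ & $1.79^{+0.24}_{-0.22}$ & $0.58^{+0.14}_{-0.13}$ & 10.5\\
\hline
This work, Eq.~(\ref{eq:gV}) & $29.9\pm6.0$ & input & $2.19\pm0.35$ & $1.65\pm0.12$ & 3.4\\
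This work, $g_V=4.2$ & $29.7\pm6.0$ & input & $2.97\pm0.48$ & $2.09\pm0.15$ & 5.9\\
\hline\hline
\end{tabular}
\end{table}

With Eq.~(\ref{eq:gV}), the $\bar K^{*0}\gamma$, $\rho^0\gamma$ and $\omega\gamma$ rates differ from the data by $1.4\sigma$, $0.8\sigma$ and $1.0\sigma$. The $\chi^2$ for three degrees of freedom falls from 10.5 in Ref.~\cite{CZ} to 3.4. The gain comes from $\omega\gamma$, where the error is almost entirely experimental in both calculations. Our central values for $\bar K^{*0}\gamma$ and $\rho^0\gamma$ are farther from the data than those of Ref.~\cite{CZ}, where $\rho^0\gamma$ was part of the fit. Our errors in these two channels are also larger, because they include those of the weak couplings.

The $\omega\gamma$ result does not rest on the values of $g_S$ and $c$. For any choice of them that reproduces the central $\phi\gamma$ rate, Eq.~(\ref{eq:relation}) and the central PC amplitudes give
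\begin{equation}
1.4\times10^{-5}<BR(D^0\to\omega\gamma)<2.1\times10^{-5},
\label{eq:range}
\end{equation}
where $g_\omega/g_\phi$ ranges between the value of Eq.~(\ref{eq:gV}) and unity. The whole interval lies above the earlier results in Tab.~\ref{tab:br}.

Although the $\rho^0\gamma$ and $\omega\gamma$ rates are similar, their origins differ. The $\omega\gamma$ rate comes mainly from the $K^{*+}K^{*-}$ $S$ wave. In $\rho^0\gamma$ the real parts of the two $S$-wave loops nearly cancel, and the largest term is the $P$-wave $\rho^+\rho^-$ cut. The corresponding $K^{*+}K^{*-}$ cut is suppressed by the nearby threshold.

This difference can be measured. For $V=\phi,\rho^0,\omega$ the final state has $C=+$, so $F_{\rm PV}$ is its $CP$-even fraction, which is accessible with $CP$ tags at the $\psi(3770)$. The values in Tab.~\ref{tab:amp} also bear on the Standard Model test proposed in Ref.~\cite{deBoerPol}. That test compares the time-dependent coefficient $A^\Delta\propto2F_{\rm PV}-1$ in $\rho^0\gamma$ and $\phi\gamma$, which are equal in the U-spin limit. We find $2F_{\rm PV}-1\simeq-0.7$ and $+0.6$, respectively. In this model rescattering alone reverses the sign, and $\omega\gamma$ is the better partner of $\phi\gamma$ for the test.

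The errors quoted so far do not cover the model assumptions. Three omitted contributions can be estimated, each with an arbitrary phase and with the couplings of Eq.~(\ref{eq:gV}).
\begin{itemize}
\item {\it $D$ waves.} These have $h_0/h_\parallel=-2E_1E_2/(m_1m_2)$, so the two terms in Eq.~(\ref{eq:abs}) largely cancel. The rates in Tab.~\ref{tab:input} give absorptive amplitudes of $(1.5,\,0.07,\,0.79,\,0.03)\times10^{-8}$ GeV$^{-1}$ for $(\bar K^{*0},\phi,\rho^0,\omega)$. In units of $10^{-5}$, the $\bar K^{*0}\gamma$ rate then lies between 25 and 36, and the $\rho^0\gamma$ rate between 1.9 and 2.8 with $F_{\rm PV}<0.34$. The $\omega\gamma$ rate changes by about $1\%$.

\item {\it The $K^+K^-$ loop.} It has the same flavor weights as $K^{*+}K^{*-}$. Its loop function is the standard scalar one~\cite{Djouadi}, namely $-4/(s-v)$ times the square bracket of Eq.~(\ref{eq:L}). This gives $L^0_\phi=-1.23+0.74i$ and $L^0_\omega=-1.15+1.07i$ in GeV$^{-2}$. Only the combination $|L^0_\omega-rL^0_\phi|=0.29$ GeV$^{-2}$ violates Eq.~(\ref{eq:relation}). With $|\mathcal M(D^0\to K^+K^-)|=0.85\times10^{-6}$ GeV~\cite{PDG}, the $\omega\gamma$ rate shifts by up to $0.15\times10^{-5}$ at fixed $\phi\gamma$ rate.

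\item {\it A separate local PV term.} Derivative vertices could generate a term with the flavor structure of Eq.~(\ref{eq:tree}). The PV couplings of Ref.~\cite{CZ}, divided by $k\cdot P$, suggest magnitudes $T'_\phi=1.91$ and $T'_\omega=0.89$ in units of $10^{-8}$ GeV$^{-1}$. The mismatch $|\sqrt2T'_\omega-r(g_\omega/g_\phi)T'_\phi|$ is $12\%$ of $\sqrt2|\mathcal A_\omega^{\rm PV}|$. It shifts the $\omega\gamma$ rate by up to $0.35\times10^{-5}$.
\end{itemize}
We have not quantified finite widths, vector--pseudoscalar intermediate states, or pseudoscalar exchange. The last was found in Ref.~\cite{CZ} to be below $4\%$ of vector exchange in rate, but it can interfere. Finally, the $\rho^0\gamma$ results depend strongly on the assumption of real weak couplings, and the $\bar K^{*0}\gamma$ rate depends on it through its PC part. Equation~(\ref{eq:relation}) does not need that assumption.

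\section{Summary}

We have calculated $D^0\to V\gamma$ in the VMD model with gauge-invariant rescattering of $K^{*-}\rho^+$, $K^{*+}K^{*-}$ and $\rho^+\rho^-$. The amplitudes have the correct U-spin limit, and their absorptive parts contain no adjustable parameter. With one constant fixed by $\phi\gamma$, the other three measured rates are described within $1.4\sigma$. To our knowledge this is the first dynamical calculation that accommodates all four. The $\omega\gamma$ rate is not suppressed: its two tree terms add, and its loop is tied to that of $\phi\gamma$ whatever the SU(3) breaking in the weak vertices. A measurement of the $CP$-even fractions of $\rho^0\gamma$ and $\phi\gamma$ would test the mechanism directly.

\appendix

\section{Absorptive parts of the loops}
\label{app:cut}

Consider $V_1^+(p_1,\epsilon_1)V_2^-(p_2,\epsilon_2)\to V(q,\eta)\gamma(k,\varepsilon)$ with real $\eta$ and $\varepsilon$, and define the matrices
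\begin{equation}
F_{\alpha\beta}=k_\alpha\varepsilon_\beta-\varepsilon_\alpha k_\beta,\qquad
G_{\alpha\beta}=q_\alpha\eta_\beta-\eta_\alpha q_\beta .
\end{equation}
The charged fields have gyromagnetic ratio 2, so their covariant divergence vanishes in the field of a real photon. After an integration by parts, the gauged vertex (\ref{eq:VVV}) with unit flavor weight is
\begin{equation}
g_V\,\epsilon_1\cdot\big[(\Pi_1-\Pi_2)\cdot\eta+2G\big]\cdot\epsilon_2,\qquad \Pi_i=p_i-eQ_iA,\qquad Q_1=-Q_2=1 .
\end{equation}
To first order in $e$, photon emission turns line $i$ into a wave with momentum $p_i-k$ and polarization $-eQ_i(p_i\cdot\varepsilon-F)\epsilon_i/(p_i\cdot k)$~\cite{BKB}. The two emission terms and the contact term $-2e\,\varepsilon\cdot\eta$ from $\Pi_1-\Pi_2$ add up to $-2eg_V\,\epsilon_1\cdot R\cdot\epsilon_2$, where
\begin{equation}
R=\varepsilon\cdot\eta-\frac{(p_1\cdot\varepsilon+F)(p_2\cdot\eta-G)}{p_1\cdot k}
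-\frac{(p_1\cdot\eta+G)(p_2\cdot\varepsilon-F)}{p_2\cdot k}.
\end{equation}
For $\varepsilon\to k$ we have $F=0$ and $R=(k-p_1-p_2)\cdot\eta=-q\cdot\eta=0$. This is the Ward identity.

In the $D^0$ rest frame take $\mathbf k$ along $\hat z$, with $\varepsilon$ and $\eta$ in the $xy$ plane. Let $\mathbf p_1=p\,\mathbf n$ have polar angle $\theta$. Then $p_1\cdot k=E_\gamma(E_1-p\cos\theta)$ and $p_2\cdot k=E_\gamma(E_2+p\cos\theta)$. With $d=1/(p_1\cdot k)+1/(p_2\cdot k)$,
\begin{equation}
R=\varepsilon\cdot\eta+d\big[(p_1\cdot\varepsilon)(p_1\cdot\eta)+(p_1\cdot\varepsilon)G+(p_1\cdot\eta)F\big]
+\frac{FG}{p_1\cdot k}+\frac{GF}{p_2\cdot k},
\end{equation}
where $(FG)_{\alpha\beta}=(GF)_{\beta\alpha}=-(\varepsilon\cdot\eta)k_\alpha q_\beta-ME_\gamma\,\varepsilon_\alpha\eta_\beta$.

The sum over intermediate polarizations contracts $R$ with
\begin{equation}
W^{\alpha\beta}=h_\parallel\,g_\perp^{\alpha\beta}+h_0\,\ell_1^\alpha\ell_2^\beta+ih_\perp\,\epsilon_\perp^{\alpha\beta}.
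\end{equation}
Here $\ell_1=(p,E_1\mathbf n)/m_1$ and $\ell_2=(p,-E_2\mathbf n)/m_2$, while $g_\perp$ and $\epsilon_\perp$ are the metric and the antisymmetric tensor of the plane normal to $\mathbf n$. Unitarity gives
\begin{equation}
{\rm Abs}\,\mathcal M=-2eg_V\,\frac{p}{8\pi M}\,\langle W^{\alpha\beta}R_{\alpha\beta}\rangle ,
\end{equation}
where the brackets denote the average over $\mathbf n$. The choice $\varepsilon=\eta=\hat x$ selects the PV amplitude, and $\varepsilon=\hat x$, $\eta=\hat y$ selects the PC one. In both cases $|\mathcal M|=ME_\gamma|\mathcal A|$, which accounts for the prefactor in Eq.~(\ref{eq:abs}).

After the azimuthal average, the three contractions are
\begin{align}
X_\parallel={}&-2+d\Big[ME_\gamma+\Big(p^2-\frac{vE_\gamma}{2M}\Big)\sin^2\theta\Big],\nonumber\\
m_1m_2X_0={}&ME_\gamma-\nu+\frac d2\sin^2\theta\,\big[p^2(\nu-s)+ME_\gamma E_1E_2-2\nu E_\gamma^2\big]
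+pM\Big[\frac{p-E_1\cos\theta}{E_1-p\cos\theta}+\frac{p+E_2\cos\theta}{E_2+p\cos\theta}\Big],\nonumber\\
X_\perp={}&-2pE_\gamma d\sin^2\theta-M\Big[\frac{\cos\theta}{E_1-p\cos\theta}-\frac{\cos\theta}{E_2+p\cos\theta}\Big].
\end{align}
In $X_0$ we used $(p-E_1\cos\theta)(p+E_2\cos\theta)=\nu\sin^2\theta-(E_1-p\cos\theta)(E_2+p\cos\theta)$. The polar averages are
\begin{equation}
\Big\langle\frac{p}{E_i\mp p\cos\theta}\Big\rangle=y_i,\qquad
\Big\langle\frac{\pm p\cos\theta}{E_i\mp p\cos\theta}\Big\rangle=\frac{E_iy_i}p-1,\qquad
\Big\langle\frac{p\sin^2\theta}{E_i\mp p\cos\theta}\Big\rangle=\frac{E_ip-m_i^2y_i}{p^2}.
\end{equation}
Thus $pE_\gamma\langle d\rangle=Y$ and $pE_\gamma\langle d\sin^2\theta\rangle=Z$, and the last bracket of $X_0$ averages to $Z$. Substituting $E_1E_2=\nu-p^2$, $2ME_\gamma=s-v$ and $2ME_{1,2}=s\pm(m_1^2-m_2^2)$, we obtain Eq.~(\ref{eq:K}) with $K_\parallel=p\langle X_\parallel\rangle$, $K_0=p\langle X_0\rangle$ and $K_\perp=-p\langle X_\perp\rangle$.

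\section{The dispersion integral}
\label{app:disp}

For the $g_S$ vertex, the identity $\nu^2-m_1^2m_2^2=sp^2$ gives
\begin{align}
K_\parallel+\frac{\nu K_0}{m_1m_2}
&=MY+p\Big(\frac{a\nu}2-2\Big)+\frac{Mp-U}{E_\gamma}\Big[1-\frac{a(\nu-v)}4\Big]\nonumber\\
&=M\Big(Y+\frac{aU}2\Big)+\frac b{E_\gamma}\Big(\frac{pv}M-U\Big).
\end{align}
By Eqs.~(\ref{eq:abs}) and (\ref{eq:loops}), the required discontinuity is
\begin{equation}
{\rm Im}\,L=\frac{8\pi}{s-v}\Big[Y+\frac{aU}2+\frac{2b}{s-v}\Big(\frac{pv}M-U\Big)\Big].
\label{eq:ImL}
\end{equation}
We now regard $s$ as a variable and check three properties of the function (\ref{eq:L}).

(i) Let $s_0=(m_1+m_2)^2$. Since $v<s_0$ for the vector pairs, $D_i(t,v)>0$. Hence $B$ and $J_i$ are analytic in $s$ apart from the cut $s\ge s_0$. On the cut, $D_i(t,s)<0$ for $(E_i-p)/M<t<(E_i+p)/M$. Therefore ${\rm Im}\,B=2\pi p/M$ and ${\rm Im}\,J_i=2\pi y_i$, which reproduces Eq.~(\ref{eq:ImL}).

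(ii) There is no pole at $s=v$. The $J_i$ vanish there, and so does the square bracket of Eq.~(\ref{eq:L}), because
\begin{equation}
\lim_{s\to v}\frac{vB-m_1^2J_1-m_2^2J_2}{s-v}
=\int_0^1dt\,\frac{vt(1-t)-m_1^2(1-t)-m_2^2t}{D_1(t,v)}=-1 .
\end{equation}

(iii) For $|s|\to\infty$ we have $B=O(\ln|s|)$, $J_i=O(\ln^2|s|)$ and $8b/(s-v)=a+O(1/s)$. Hence $L=O(\ln^2|s|/|s|)$.

Cauchy's theorem then gives
\begin{equation}
L(s)=\frac1\pi\int_{s_0}^\infty ds'\,\frac{{\rm Im}\,L(s')}{s'-s-i0},
\end{equation}
as stated in Sec.~II.

For $m_1=m_2=m$ the integrals are elementary: $J_i=2[f(s)-f(v)]$ and $B=-2[w(s)-w(v)]$. Below threshold,
\begin{equation}
f(v)=\arcsin^2\frac{\sqrt v}{2m},\qquad w(v)=\sqrt{\frac{4m^2}v-1}\,\arcsin\frac{\sqrt v}{2m},
\end{equation}
and above it $f(s)=-(Y-i\pi)^2/4$ and $w(s)=(p/M)(Y-i\pi)$. In this case $m^2(L+a)$ is, up to its overall coupling, the $W$-loop function of $H\to Z\gamma$~\cite{Bergstrom,Djouadi}. At $v=0$ it reduces to the $H\to\gamma\gamma$ function $2+3\tau+3\tau(2-\tau)f(s)$ with $\tau=4m^2/s$. This provides an independent check of the PV kernels and their normalization.

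\end{document}
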